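\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode=true]{hyperref}

\DeclareMathOperator{\irk}{irk}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cd}{cd}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Falg}[1]{\F_p[\![#1]\!]}
\newcommand{\Laur}[1]{\F_p(\!(#1)\!)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\let\emph\relax
\DeclareTextFontCommand{\emph}{\bfseries\em}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Inner rank and representations of pro-$p$ groups}
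\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a torsion-free pro-$p$ group which is virtually free-by-$\Z_p$. We give a short proof that the inner rank of a matrix over $\Falg{G}$ is the limit of its normalized ranks over the finite quotients of $G$. In particular, $\Falg{G}$ is a Sylvester domain. For finitely generated $G$ this is a theorem of Jaikin-Zapirain and Souza. Our proof constructs no division ring of fractions: it counts the solutions of a linear system in an extension of two finite-dimensional representations.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{inner rank} $\irk_R(A)$ of an $m\times n$ matrix $A$ over a ring $R$ is the least $d\ge 0$ for which $A$ is the product of an $m\times d$ matrix and a $d\times n$ matrix. The rings on which it is a Sylvester matrix rank function (see Paragraph~\ref{par:dim}) are the \emph{Sylvester domains} of W.~Dicks and E.~Sontag \cite{DS78}. They embed into division rings in a way that preserves the inner rank. Group algebras of free groups and rings of non-commutative power series over a field are Sylvester domains by the work of P.~Cohn \cite{Co06}, and the group algebras of free-by-$\Z$ groups with this property were characterized by F.~Henneke and D.~L\'opez-\'Alvarez \cite{HL22}.

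The completed group algebra $\Falg{G}$ of a pro-$p$ group $G$ carries a natural rank function $\rk_G$, the limit of the normalized ranks over the finite quotients of $G$. A.~Jaikin-Zapirain \cite{Ja20} identified it with the inner rank when $G$ is free of finite rank. With H.~Souza \cite[Theorem~1.1]{JS24}, he then proved the following theorem for finitely generated groups. We give a new and much shorter proof of it, in which finite generation plays no role.

\begin{thm}\label{main}
Let $G$ be a torsion-free pro-$p$ group with an open subgroup which is free-by-$\Z_p$. Then $\irk_{\Falg{G}}=\rk_G$, and $\Falg{G}$ is a Sylvester domain.
\end{thm}

As in \cite{JS24}, the pro-$p$ Atiyah conjecture for these groups follows at once.

\begin{cor}
For $G$ as in Theorem~\ref{main}, all values of $\rk_G$ are integers.
\end{cor}

The proof in \cite{JS24} first passes to an open subgroup with a mild presentation. Its completed group algebra is written as a skew power series ring and embedded into a division ring built from Cohn's free field. The homological criterion of \cite{Ja20} is checked for this embedding by comparing filtered and graded Tor groups, and a valuation argument finally relates the resulting rank to $\rk_G$. We use none of these steps, and we do not assume the case of free groups. Besides basic facts on profinite modules and their homology, we need only Fox derivatives and Serre's theorem on the cohomological dimension of open subgroups. These are recalled in Section~\ref{sec:setup}, where we also prove three elementary lemmas.

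We work directly with the dimension function $\dim_G$ attached to $\rk_G$. Call a module critical if all its proper quotients have smaller dimension. Theorem~\ref{main} comes down to the following assertion: a critical module $M$ on $n$ generators needs at most $n-\dim_G M$ relations. In Section~\ref{sec:critical} we reduce this assertion to an open subgroup, and in Section~\ref{sec:free-by} we prove it for free-by-$\Z_p$ groups. The deduction of the theorem is in Section~\ref{sec:equality}.

The idea of Section~\ref{sec:free-by} is as follows. View $\Hom(M,W)$ as the space of solutions of the relations of $M$ in a representation $W$. The ratio $\dim\Hom(M,W)/\dim W$ is at least $\dim_G M$, and we choose $W$ for which it is close to this bound. We then extend $W$ by a representation $V$ of $\Z_p$ of comparable size. If $M$ needs $m$ relations, this adds $n\dim V$ unknowns and $m\dim V$ equations. When $M$ is critical, the extension can be chosen so that the new equations are independent. As the ratio cannot fall below $\dim_G M$, we get $n-m\ge\dim_G M$.

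Several ingredients have earlier sources. Critical modules take the place of the $\mathcal D$-torsion-free modules of \cite{Ja24}, and the link between their relation modules and the inner rank is modelled on the criterion of \cite{Ja20}. Serre's theorem is applied as in \cite[Section~3]{JS24}. The linear algebra is the maximal rank argument of H.~Flanders \cite{Fl62}, used much as in the theory of locally linearly dependent operators \cite{BS99}. Finally, our strategy was suggested by a theorem of W.~Crawley-Boevey \cite{CB96}, which computes the asymptotic dimension of the space of maps from a fixed representation of a quiver to a general one in terms of the Euler form on its quotients.

\section{The setup}\label{sec:setup}

\subsection{Notation and standard facts}\label{par:notation}
Throughout, $G$ is a pro-$p$ group and $S=\Falg{G}$. The letter $U$, with or without decorations, denotes an open normal subgroup of $G$. For a closed normal subgroup $N$ we write $J_N$ for the kernel of $S\to\Falg{G/N}$; it is the closed right ideal generated by the elements $y-1$ with $y\in N$. Thus $J_G$ is the maximal ideal of the local ring $S$, and it is open. We call $G$ \emph{free-by-$\Z_p$} if $G/N\cong\Z_p$ for some closed normal subgroup $N$ which is free pro-$p$, of any rank.

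Modules are left modules unless otherwise stated. The letter $M$ denotes a finitely generated profinite module, so $M=S^n/L$ for a closed submodule $L$ of the module of rows $S^n$. For any $S$-module $W$ we identify
\[
\Hom_S(M,W)=\{w\in W^n : bw=0\text{ for all }b\in L\},
\]
where $w$ is written as a column. Nakayama's lemma says that elements of $L$ generate it topologically if they do so modulo $\overline{J_GL}$.

We use the homology $H_i(G,-)$ of profinite $S$-modules, with its long exact sequences and Shapiro's lemma \cite[Chapters~6 and~7]{RZ10}. It vanishes for $i>\cd G$, and a free-by-$\Z_p$ group has cohomological dimension at most $2$. \emph{Serre's theorem} \cite{Se65} states that $\cd G=\cd H$ whenever $G$ is torsion-free and $H$ is open in $G$.

\subsection{Fox derivatives}
Suppose that the closed normal subgroup $N$ is free pro-$p$, with a basis $X$ converging to $1$. Then $(a_x)\mapsto\sum_{x}(x-1)a_x$ gives an exact sequence of profinite right $\Falg{N}$-modules
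\[
0\to\prod_{x\in X}\Falg{N}\to\Falg{N}\to\F_p\to0 .
\]
For finite $X$ this holds because $\Falg{N}$ is the ring of non-commutative power series in the elements $x-1$ \cite[II.3.1.4]{La65}, and the general case is the inverse limit over the finite subsets of $X$. Since $S$ is a free profinite $\Falg{N}$-module \cite[Corollary~5.7.2]{RZ10}, the sequence stays exact under $-\,\widehat\otimes_{\Falg{N}}S$. Hence there are continuous homomorphisms of right $S$-modules $\partial_x\colon J_N\to S$ such that
\begin{equation}\label{eq:fox}
a=\sum_{x\in X}(x-1)\,\partial_x a\qquad(a\in J_N),
\end{equation}
and $\partial_x(y-1)\in\Falg{N}$ for $y\in N$. We apply $\partial_x$ to rows entry by entry.

\subsection{Dimension functions}\label{par:dim}
Let $W\ne0$ be a finite-dimensional vector space over a field $F$, on which $S$ acts $F$-linearly. We put
\[
h_W(M)=\frac{\dim_F\Hom_S(M,W)}{\dim_F W},
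\]
and write $h_U$ for $h_{\F_p[G/U]}$. Taking the coefficient of $1$ identifies $\Hom_S(M,\F_p[G/U])$ with the dual of the space of coinvariants $M_U=M/J_UM$, so
\[
h_U(M)=\frac{\dim_{\F_p}M_U}{|G:U|}.
\]
The next lemma is a form of a well-known monotonicity property; compare \cite[Lemma~4.1]{BLLS14}.

\begin{lem}\label{lem:finite}
If $E\neq0$ is a finite $\F_p[G/U]$-module, then $h_U(M)\le h_E(M)$. In particular, $h_U(M)\le h_{U'}(M)$ if $U\le U'$.
\end{lem}

\begin{proof}
With the diagonal action, $\F_p[G/U]\otimes E$ is a free $\F_p[G/U]$-module of rank $\dim E$. As $G/U$ is a $p$-group, it also has a filtration with $|G:U|$ factors, all isomorphic to $E$. By left exactness of $\Hom$,
\[
\dim E\cdot\dim\Hom_S(M,\F_p[G/U])\le|G:U|\cdot\dim\Hom_S(M,E).\qedhere
\]
\end{proof}

We may therefore define
\[
\dim_G M=\lim_U h_U(M)=\inf_U h_U(M).
\]
The limit is over all open normal subgroups. A descending chain of them with trivial intersection is cofinal by compactness, and so gives the same value. For an $m\times n$ matrix $A$ over $S$, let $A_U\colon\F_p[G/U]^m\to\F_p[G/U]^n$ be right multiplication by $A$, and set
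\[
\rk_G(A)=\lim_U\frac{\rk_{\F_p}A_U}{|G:U|}=n-\dim_G(S^n/S^mA).
\]
This limit is non-decreasing, so $\rk_G(A)>0$ if $A\ne0$. The following properties of the normalized ranks pass to the limit:
\begin{gather*}
\rk_G(0)=0,\qquad\rk_G(1)=1,\qquad\rk_G(AB)\le\min\{\rk_G(A),\rk_G(B)\},\\
\rk_G\begin{pmatrix}A&C\\0&B\end{pmatrix}\ge\rk_G(A)+\rk_G(B),\quad\text{with equality if }C=0.
\end{gather*}
By definition, they say that $\rk_G$ is a \emph{Sylvester matrix rank function}.

We will also need representations over a field of Laurent series.

\begin{lem}\label{lem:lattice}
Let $\Omega\ne0$ be a free $\Falg{u}$-module of finite rank with a continuous $\Falg{u}$-linear action of $S$. Consider $W=\Omega[1/u]$ as a vector space over $F=\Laur{u}$. Then
\[
\dim_G M\le h_W(M)\le h_{\Omega/u\Omega}(M).
\]
\end{lem}

\begin{proof}
The conditions $bw=0$, $b\in L$, are a system of linear equations on $\Omega^n$ over the principal ideal domain $\Falg{u}$. By the Smith normal form, in suitable coordinates $z_i$ it is equivalent to a system $u^{e_1}z_1=\dots=u^{e_s}z_s=0$. Hence
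\[
\dim_{\F_p}\Hom_S(M,\Omega/u^j\Omega)=j\dim_F\Hom_S(M,W)+\sum_{i=1}^s\min\{e_i,j\}.
\]
Taking $j=1$ gives the second inequality. The formula also shows that $h_{\Omega/u^j\Omega}(M)$ tends to $h_W(M)$ as $j\to\infty$, so the first follows from Lemma~\ref{lem:finite}.
\end{proof}

\subsection{Spaces of linear maps}
The following lemma is Flanders' argument \cite{Fl62}, adapted to a field extension.

\begin{lem}\label{lem:flanders}
Let $K/F$ be a finite extension of infinite fields, $\cH$ a finite-dimensional $F$-space and $T$ a finite-dimensional $K$-space. Let $\cX$ be a $K$-subspace of $\Hom_F(\cH,T)$ containing no surjective map. Then there are an $F$-subspace $P\le\cH$ of codimension less than $\dim_FT$ and a non-zero $K$-linear form on $T$ which vanishes on $\phi(P)$ for all $\phi\in\cX$.
\end{lem}

\begin{proof}
Choose $\phi_0\in\cX$ of maximal $F$-rank $s$, so that $s<\dim_FT$. Put $P=\ker\phi_0$, and let $\phi_0(v_1),\dots,\phi_0(v_s)$ be a basis of $\im\phi_0$. Suppose that $\phi(v)\notin\im\phi_0$ for some $\phi\in\cX$ and $v\in P$. The vectors
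\[
(\phi_0+c\phi)(v_1),\ \dots,\ (\phi_0+c\phi)(v_s),\ \phi(v)
\]
are $F$-independent for $c=0$, hence for all but finitely many $c\in F$. For $c\ne0$ they all lie in the image of $\phi_0+c\phi$, contrary to the choice of $s$. Thus $\sum_{\phi\in\cX}\phi(P)\subseteq\im\phi_0\ne T$. This sum is a $K$-subspace because $\cX$ is one, so some non-zero $K$-linear form vanishes on it.
\end{proof}

\section{Critical modules and open subgroups}\label{sec:critical}

In this section we introduce the property of pro-$p$ groups from which Theorem~\ref{main} will follow, and show that it suffices to check it on an open subgroup.

\begin{defn}
A finitely generated profinite $S$-module $M$ is \emph{critical} if $\dim_G(M/Sv)<\dim_GM$ for every non-zero $v\in M$. The group $G$ has \emph{property}~(P) if, whenever $M=S^n/L$ is critical, $L$ is generated by at most $n-\dim_GM$ elements.
\end{defn}

\begin{lem}\label{lem:exists}
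Every closed submodule $L_0\le S^n$ is contained in a closed submodule $L$ such that $S^n/L$ is critical and $\dim_G(S^n/L)=\dim_G(S^n/L_0)$.
\end{lem}

\begin{proof}
Consider the closed submodules containing $L_0$ which satisfy the last equality, and let $L$ be the closure of the union of a non-empty chain $\{L_i\}$ of them. For each $U$, the image of $L$ in the finite module $\F_p[G/U]^n$ is the image of some $L_i$, so $h_U(S^n/L)=h_U(S^n/L_i)\ge\dim_G(S^n/L_0)$. Hence $L$ also satisfies the equality. Zorn's lemma gives a maximal such submodule, and its quotient is critical.
\end{proof}

\begin{prop}\label{prop:virtual}
Let $G$ be torsion-free and let $H$ be an open subgroup with $\cd H\le2$. If $H$ has property \textup{(P)}, then so does $G$.
\end{prop}

\begin{proof}
Put $R=\Falg{H}$ and $e=|G:H|$, and let $M=S^n/L$ be critical. We have $S^n\cong R^{ne}$ as $R$-modules. Both $\dim_G$ and $\dim_H$ can be computed from the subgroups $U\le H$ that are open and normal in $G$; in particular $\dim_HM=e\dim_GM$.

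We first check that $M$ is critical over $R$. Let $0\ne v\in M$. The image of $Sv$ in $M_U$ is a sum of $e$ translates of the image of $Rv$, so
\[
\dim M_U-\dim(M/Sv)_U\le e\bigl(\dim M_U-\dim(M/Rv)_U\bigr).
\]
Dividing by $|G:U|$ and passing to the limit, we obtain
\[
0<\dim_GM-\dim_G(M/Sv)\le\dim_HM-\dim_H(M/Rv).
\]

Next we show that $L$ is free over $R$. By (P) for $H$, we can write $L=R^dB$ for a $d\times ne$ matrix $B$ over $R$ with
\[
d\le ne-\dim_HM=\rk_H(B)\le d.
\]
If $c\in R^d$ and $cB=0$, then $\rk_H(c)+\rk_H(B)\le d$, since the corresponding inequality holds over each finite quotient of $H$. Thus $\rk_H(c)=0$ and $c=0$. Hence $L\cong R^d$, where $d=e(n-\dim_GM)$.

By Serre's theorem $\cd G\le2$, so $H_2(G,-)$ preserves injections. The sum of all cosets is a fixed vector of $\F_p[G/H]$, and tensoring with it embeds $M$ into the induced module $\F_p[G/H]\otimes M$. Shapiro's lemma now gives
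\[
H_1(G,L)\cong H_2(G,M)\hookrightarrow H_2(H,M)\cong H_1(H,L)=0.
\]
Choose a surjection $S^l\to L$ inducing an isomorphism on $H_0(G,-)$. As $H_1(G,L)=0$, its kernel has trivial coinvariants, and so is zero by Nakayama's lemma. Therefore $L\cong S^l$, and comparing ranks over $R$ gives $l=d/e=n-\dim_GM$.
\end{proof}

\section{Critical modules over free-by-\texorpdfstring{$\Z_p$}{Zp} groups}\label{sec:free-by}

This section contains the main step of the proof.

\begin{thm}\label{thm:P}
Every free-by-$\Z_p$ pro-$p$ group has property \textup{(P)}.
\end{thm}

Let $N$ be a closed normal subgroup of $G$, free pro-$p$ with basis $X$, and let $gN$ be a generator of $G/N\cong\Z_p$. Then $S/J_N=\Falg{t}$, where $t$ is the image of $g-1$. We put $K=\Laur{t}$.

Fix a critical module $M=S^n/L$ and write $\alpha=\dim_GM$. We may assume that $L\neq 0$. Let $B$ be any $m\times n$ matrix, with $m\ge1$, whose rows lie in $L$ and are $\F_p$-independent modulo $\overline{J_GL}$. By Nakayama's lemma it is enough to prove that
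\begin{equation}\label{eq:goal}
m\le n-\alpha .
\end{equation}
If $N=1$, then $L$ is a free $\Falg{t}$-module of rank at least $m$, and Lemma~\ref{lem:lattice} with $\Omega=S$ gives $\alpha\le h_K(M)\le n-m$. So we assume from now on that $N$ is infinite. We prepare the proof of \eqref{eq:goal} with three lemmas.

\subsection{A uniform drop in dimension}
Let $C$ be the set of rows that have all entries in $J_N$ and are of the form $\lambda B$, where $\lambda\in S^m$ has some entry outside $J_G$. Since $J_N$ is closed and $J_G$ is open, $C$ is compact. For $b\in C$ and $x\in X$ consider the quotient
\[
M_{b,x}=S^n/(L+S\,\partial_xb)
\]
of $M$. The next lemma is the only place in this section where we use that $M$ is critical.

\begin{lem}\label{lem:gap}
There are $\eps>0$, a finite set $X_0\subseteq X$ and an open normal subgroup $U_0$ such that for every $b\in C$ there is $x\in X_0$ with $h_{U_0}(M_{b,x})\le\alpha-\eps$.
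\end{lem}

\begin{proof}
Let $b\in C$. Modulo $\overline{J_GL}$, it is a non-trivial $\F_p$-combination of the rows of $B$, so $b\notin\overline{J_GL}$. By \eqref{eq:fox}, $\partial_xb\notin L$ for some $x\in X$. As $M$ is critical, $h_U(M_{b,x})<\alpha$ for some $U$. For fixed $x$ and $U$, the number $h_U(M_{b,x})$ depends only on the image of $\partial_xb$ in $\F_p[G/U]^n$, so it is constant on a neighbourhood of $b$ in $C$.

Cover $C$ by finitely many such neighbourhoods. Let $X_0$ consist of the corresponding elements $x$, let $U_0$ be the intersection of the corresponding subgroups $U$, and let $\eps$ be a positive lower bound for the corresponding differences $\alpha-h_U(M_{b,x})$. The claim follows from Lemma~\ref{lem:finite}.
\end{proof}

\subsection{A finite-dimensional algebra}
Fix $U\le U_0$, and put $N_0=N\cap U$ and $\nu=|N:N_0|$. For $x\in X_0$, the map $N\to\F_p[N/N_0]$ sending $y$ to the image of $\partial_x(y-1)$ is continuous and vanishes at $1$. So there is $U_1\le U$ such that these finitely many maps vanish on $N_1=N\cap U_1$. Since $\partial_x$ is continuous and right $S$-linear,
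\begin{equation}\label{eq:N1}
\partial_x(J_{N_1})\subseteq J_{N_0}\qquad(x\in X_0).
\end{equation}

Choose a power $q$ of $p$ with $g^q\in U_1$. Then $[g^q,N]\subseteq N\cap U_1=N_1$, so $g^q$ generates a central open subgroup isomorphic to $\Z_p$ in each of $G/N_1$, $G/N_0$ and $G/N$. Put $u=g^q-1$ and $F=\Laur{u}$. The completed group algebras of these three groups are free of finite rank over the central subring $\Falg{u}$. Inverting $u$, we get surjections of finite-dimensional $F$-algebras
\[
\cA=\Falg{G/N_1}[1/u]\ \longrightarrow\ W=\Falg{G/N_0}[1/u]\ \longrightarrow\ K,
\]
with $\dim_FW=q\nu$ and $\dim_FK=q$. Write $W=\cA/\cI$ and $K=\cA/\cJ$.

In a non-zero finite-dimensional $\cA$-module $W'$, an $F$-basis generates an $S$-submodule $\Omega$ as in Lemma~\ref{lem:lattice}. Hence
\begin{equation}\label{eq:lower}
h_{W'}(M)\ge\alpha\qquad\text{for every such }W'.
\end{equation}
For $W$ itself we can take $\Omega=\Falg{G/N_0}$. Then $\Omega/u\Omega=\F_p[G/U']$ with $U'=N_0\overline{\langle g^q\rangle}\le U$, and Lemmas~\ref{lem:lattice} and~\ref{lem:finite} give
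\begin{equation}\label{eq:upper}
h_W\le h_U\le h_{U_0}
\end{equation}
on all finitely generated profinite modules.

\begin{lem}\label{lem:derivative}
Let $b\in C$, and let $\tilde w\in\cA^n$ be a column with image $w\in W^n$. If $b\tilde w\in\cJ\cI$, then $(\partial_xb)w=0$ for all $x\in X_0$.
\end{lem}

\begin{proof}
By \eqref{eq:N1}, $\partial_x$ induces a map $J_N/J_{N_1}\to S/J_{N_0}$. After inverting $u$ it becomes a homomorphism of right $\cA$-modules $\cJ\to\cA/\cI$. This homomorphism vanishes on $\cJ\cI$, and it sends $b\tilde w$ to $(\partial_xb)w$.
\end{proof}

\subsection{The extension}
Put $r=\lfloor\eps\nu/m\rfloor$. As $N$ is infinite, $\nu\to\infty$ when $U$ shrinks, so we may assume that $r\ge1$. Let
\[
V=K^r,\qquad \cH=\Hom_S(M,W)\subseteq W^n,\qquad T=V^m/BV^n=(K^m/BK^n)^r .
\]
Since $\cA$ acts on $V$ through the commutative field $K$, both $T$ and the set $\Hom_{\cA}(\cI,V)$ of homomorphisms of left $\cA$-modules are $K$-spaces. Moreover,
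\begin{equation}\label{eq:dimT}
\dim_FT\le qrm\le\eps\dim_FW.
\end{equation}

If $w\in\cH$ and $\tilde w\in\cA^n$ is a lift of $w$, then the entries of $B\tilde w$ lie in $\cI$. For $\eta\in\Hom_{\cA}(\cI,V)$, applied entrywise, we define
\[
\phi_\eta\colon\cH\to T,\qquad\phi_\eta(w)=\eta(B\tilde w)+BV^n .
\]
This does not depend on the lift, because $\eta(Bz)=B\eta(z)$ for every column $z$ with entries in $\cI$. It is $F$-linear in $w$ and $K$-linear in $\eta$.

\begin{lem}\label{lem:onto}
The map $\phi_\eta$ is surjective for some $\eta$.
\end{lem}

\begin{proof}
Suppose not. By Lemma~\ref{lem:flanders} and \eqref{eq:dimT}, there are a subspace $P\le\cH$ of codimension less than $\eps\dim_FW$ and a non-zero $K$-linear form on $T$ vanishing on every $\phi_\eta(P)$. This form is non-zero on one of the $r$ summands $K^m/BK^n$, where it is given by a non-zero row $\bar\lambda\in K^m$ with $\bar\lambda B=0$ in $K^n$. Multiplying by a power of $t$, we may assume that the entries of $\bar\lambda$ lie in $\Falg{t}$ and that one of them is a unit. Lift $\bar\lambda$ to $\lambda\in S^m$. Then $b=\lambda B$ belongs to $C$.

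Let $w\in P$, with lift $\tilde w$. Using the maps $\eta$ with values in the chosen summand $K$ of $V$, we find that
\[
\eta(b\tilde w)=\bar\lambda\,\eta(B\tilde w)=0\qquad\text{for all }\eta\in\Hom_{\cA}(\cI,K).
\]
These $\eta$ are exactly the linear forms on the left $K$-space $\cI/\cJ\cI$, so $b\tilde w\in\cJ\cI$. By Lemma~\ref{lem:derivative}, it follows that $P\subseteq\Hom_S(M_{b,x},W)$ for every $x\in X_0$. Together with \eqref{eq:upper} and \eqref{eq:lower}, this gives
\[
h_{U_0}(M_{b,x})\ge h_W(M_{b,x})>h_W(M)-\eps\ge\alpha-\eps
\]
for every $x\in X_0$, which contradicts Lemma~\ref{lem:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Take $\eta$ as in Lemma~\ref{lem:onto} and form the $\cA$-module
\[
W'=(\cA\oplus V)/\{(z,-\eta(z)):z\in\cI\}.
\]
It is an extension $0\to V\to W'\to W\to0$, of dimension $q(\nu+r)$ over $F$. Let $Y\subseteq(W')^n$ be the preimage of $\cH$, so that $\dim_FY=\dim_F\cH+nqr$. The elements of $Y$ are the classes of the pairs $(\tilde w,v)$, where $\tilde w$ lifts an element of $\cH$ and $v\in V^n$. Multiplication by $B$ sends such a class to $\eta(B\tilde w)+Bv\in V^m$. Since $\phi_\eta$ is surjective, so is this map $Y\to V^m$. Its kernel contains $\Hom_S(M,W')$, and therefore
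\[
\dim_F\Hom_S(M,W')\le\dim_F\cH+(n-m)qr .
\]
Apply \eqref{eq:lower} on the left and \eqref{eq:upper} on the right, and divide by $q$. We obtain $\alpha(\nu+r)\le\nu\,h_U(M)+(n-m)r$, that is,
\[
m-(n-\alpha)\le\frac{\nu}{r}\,\bigl(h_U(M)-\alpha\bigr).
\]
Now let $U$ shrink. The number $\eps$ does not depend on $U$, so $\nu/r\to m/\eps$, while $h_U(M)\to\alpha$. The right-hand side tends to $0$, and \eqref{eq:goal} follows.
\end{proof}

\section{The equality of the two ranks}\label{sec:equality}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thm:P} and Proposition~\ref{prop:virtual}, $G$ has property (P). Let $A$ be an $m\times n$ matrix over $S$. By Lemma~\ref{lem:exists}, $S^mA$ is contained in a closed submodule $L$ such that $S^n/L$ is critical of dimension $n-\rk_G(A)$. By (P), $L$ is generated by the rows of a $d\times n$ matrix $B$ with $d\le\rk_G(A)$. The rows of $A$ lie in $L$, so $A=A'B$ for some $m\times d$ matrix $A'$. Thus $\irk_S(A)\le\rk_G(A)$.

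Conversely, in any factorization $A=A'B$, the number of rows of $B$ is at least $\rk_G(B)\ge\rk_G(A)$. Hence $\irk_S=\rk_G$. In particular, the inner rank is a Sylvester matrix rank function, which means that $S$ is a Sylvester domain.
\end{proof}

\end{document}
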